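\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\SH}{\mathrm{SH}}\newcommand{\HZ}{\mathrm H\mathbb Z}
\newcommand{\MGL}{\mathrm{MGL}}\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\KM}{\mathbf K^{M}}\newcommand{\KMW}{\mathbf K^{MW}}
\newcommand{\Wsh}{\mathbf W}\newcommand{\Witt}{\operatorname W}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\Sym}{\operatorname{Sym}}
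\newcommand{\fib}{\operatorname{fib}}\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\Btil}{\widetilde B}

\title{Vector bundles on cluster varieties and $\eta$-periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In characteristic zero, we prove that a cluster variety of finite type
and really full rank carries only trivial vector bundles, whatever the
components of its Dynkin diagram. For acyclic seeds of really full rank
with chordal graph, in particular for forests, we decide exactly when a
nontrivial bundle exists and find the largest rank of one. The main tool
is a periodicity theorem for all unstable homotopy sheaves of $BSL_r$:
the Hopf map acts invertibly on the $p$th sheaf after $2p$ contractions.
It reduces the obstruction theory to the cohomology of a finite
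nonpositively curved cube complex.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
By theorems of Quillen, Suslin and Swan, finitely generated projective
modules over a Laurent polynomial ring over a field are free. Each seed
embeds a cluster algebra in such a ring, and one may ask when the cluster
algebra has the same property. We consider cluster algebras of geometric
type whose frozen variables are units, and call their spectra cluster
varieties. A seed has a $d\times n$ extended exchange matrix $\Btil$, with
skew-symmetrizable principal part $B$ and mutable graph $\Gamma$. It has
\emph{really full rank} (RFR) if the rows of $\Btil$ generate $\Z^n$.
Principal coefficients are the basic example.

H.~Liu and T.~Liu proved that, over a perfect field of characteristic
different from two, all vector bundles are trivial in irreducible finite
type with principal coefficients \cite[Theorem~1]{LL}. Their argument
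covers RFR seeds of finite type with at most one component not of type
$A$ \cite[Corollary~3.7]{LL}. Our first result removes the restriction on
the components.

\begin{maintheorem}\label{thm:finite}
Let $X$ be an RFR cluster variety of finite type over a field $k$ of
characteristic zero. Then every algebraic vector bundle on $X$ is trivial.
The same holds over a perfect field of odd characteristic if at most two
components of the Dynkin diagram are not of type $A$.
\end{maintheorem}

The theorem applies to the reduced double Bruhat cell $L^{c,c^{-1}}$ of a
Coxeter element in any simply connected complex semisimple group
\cite[Theorem~1.2]{YZ}. It also applies to every complex double braid
variety of finite cluster type, since these are RFR
\cite[Corollary~6.7]{GLS}.

The method of \cite{LL} is to show that $X$ has $\A^1$-cohomological
dimension at most one. For reducible types this dimension is unbounded.
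Indeed, in type $D_4$ there is a nonzero class in
$\operatorname{gr}^W_6H^4$ \cite[Section~6]{LS1}, and its $m$th external
power has cellular degree $m$. Even in rank two, one must therefore
control infinitely many unstable homotopy sheaves of $BSL_2$. We show that
the cohomology of $X$ sees them only after the Hopf map $\eta$ has been
inverted. The obstruction groups then become cohomology groups of a finite
cube complex, whose components are contractible in finite type.

\subsection{Beyond finite type}
Call a word in the mutable vertices \emph{admissible} if, for any two
consecutive occurrences of a letter $j$, the letters $i_1,\ldots,i_m$
between them include a neighbor of $j$ and
$B_{ji_1}+\cdots+B_{ji_m}$ is even. A set of vertices is \emph{thin} if
the admissible words in it have bounded length. Two sets are
\emph{separated} if they are disjoint and no edge joins them. Let $\nu(B)$
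be the largest size of a family of pairwise separated sets, none of which
is thin.

For skew-symmetric $B$ this is a forbidden-subgraph condition. A set is
thin exactly when it contains no edge of even multiplicity, no cycle, and
no induced subgraph $\widetilde D_m$, $\widetilde E_6$ or
$\widetilde E_7$ (Proposition~\ref{prop:thin-list}).

\begin{maintheorem}\label{thm:chordal}
Let $k$ have characteristic zero, and let $X$ be the cluster variety of an
acyclic RFR seed whose graph $\Gamma$ is chordal, for example a forest.
All algebraic vector bundles on $X$ are trivial if and only if
$\nu(B)\le1$. If $\nu(B)\ge2$, the largest rank of a nontrivial vector
bundle on $X$ is $2\lfloor\nu(B)/2\rfloor$.
\end{maintheorem}

For example, a disjoint union of any number of copies of $\widetilde E_8$
gives only trivial bundles. The tree formed by joining two copies of
$\widetilde D_4$ through an extra vertex gives a nontrivial bundle of rank
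two.

For an arbitrary acyclic RFR seed we prove a triviality criterion
(Theorem~\ref{thm:range}), which covers every irreducible affine type. We
also decide when a variety and all its freezings have only trivial bundles
(Corollary~\ref{cor:hereditary}). Two questions are left open. We do not
know whether the criterion is necessary for every nonchordal graph. Nor do
we know whether the first assertion of Theorem~\ref{thm:finite} holds in
positive characteristic.

\subsection{Periodicity and earlier work}
Both theorems rest on the following result, which does not involve cluster
algebras.

\begin{maintheorem}\label{thm:periodicity}
Let $k$ have characteristic zero and let $p,r\ge2$. The map
\[
 \eta\colon\pi_p^{\A^1}(BSL_r)_{-b}\longrightarrow
 \pi_p^{\A^1}(BSL_r)_{-b-1}
\]
is surjective for $b\ge2p-2$ and bijective for $b\ge2p$.
\end{maintheorem}

Stable statements of this kind are known for the $2$-complete sphere over
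$\mathbb C$ \cite{AM,GI} and for $\MSL$ \cite{Zol}. To reach unstable
homotopy we combine the suspension theorem of Asok--Bachmann--Hopkins
\cite{ABH} with symmetric powers, which enter as in \cite{VEM,ABH}, and
with the Goodwillie tower. The positivity condition in the proof is
modeled on the Chow $t$-structure of \cite{BKWX}.

On the cluster side we use the cellular complex of \cite{LL}, constructed
in the framework of Morel--Sawant \cite{MS}. The filtration by frozen
symbols and the resulting weight bound are due to Lam--Speyer \cite{LS2}
in rational cohomology. For even matrices, Liu and Liu compare this bound
with the first three unstable homotopy sheaves
\cite[Theorem~E.8 and Corollary~E.9]{LL}. Their results contain
Theorem~\ref{thm:chordal} for even skew-symmetric $B$ with principal
coefficients, where $\nu(B)$ is the induced matching number. The edges of
our cube complex are moves of the lit-only $\sigma$-game \cite{HW}.
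Closely related moves count the components of real cluster varieties
\cite{Zel,GSV}. The list of thin graphs comes from Stembridge's work on
fully commutative elements \cite{Ste}.

Section~\ref{sec:cubes} studies the cube complex.
Sections~\ref{sec:triviality} and~\ref{sec:euler} prove
Theorems~\ref{thm:finite} and~\ref{thm:chordal}.
Appendix~\ref{app:periodicity} proves Theorem~\ref{thm:periodicity} and is
independent of the rest.

\subsection{Conventions}
The field $k$ is always perfect, with $\operatorname{char}k\ne2$. Sheaves
and their cohomology are taken in the Nisnevich topology, and $\pi_a$
denotes the $\A^1$-homotopy sheaf. For a strictly $\A^1$-invariant sheaf
$M$ and $b\ge1$, the contraction $M_{-b}$ equals
$\underline{\Hom}(\KMW_b,M)$ and is exact in $M$ \cite{Morel}. Thus
$\eta\colon\KMW_{b+1}\to\KMW_b$ induces a natural map
$M_{-b}\to M_{-b-1}$. We put
\[
 M_\eta=\colim_b M_{-b}(k).
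\]
This is a module over the Witt ring $\Witt(k)$, because
$K^{MW}_*(k)[\eta^{-1}]=\Witt(k)[\eta^{\pm1}]$. We write $N[v]$ for the set
formed by a vertex $v$ and its neighbors, and $\Ind(T)$ for the simplicial
complex of independent subsets of $T\subseteq[n]$.

\section{The cube complex of a seed}\label{sec:cubes}
Fix an acyclic RFR seed. Let $b_1,\ldots,b_n\in V=\F_2^d$ be the columns of
$\Btil$ modulo two. They are linearly independent. Suppose that
$I\subseteq[n]$ is independent and that $a\in V$ has $a_i=1$ for all
$i\in I$. The same equations then hold throughout the coset
$a+\la b_i:i\in I\ra$, which we regard as the vertex set of a cube of
\emph{type} $I$. These cubes form a finite cube complex $K$ with vertex set
$V$. For $J\subseteq[n]$, let $K_J$ be the subcomplex of cubes whose type
lies in $J$. It is the complex of the seed obtained by freezing the
vertices outside $J$.

\subsection{Products and freezing}
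\begin{lemma}\label{lem:cubes}
\begin{enumerate}
\item The component of $K_J$ through $a$ is aspherical. Up to isomorphism
it depends only on $B|_J$ and on $(a_j)_{j\in J}$.
\item If $J_1$ and $J_2$ are separated, the component of $K_{J_1\cup J_2}$
through $a$ is the product of the components of $K_{J_1}$ and $K_{J_2}$
through $a$.
\item For $v\in J$, the complex $K_J$ is obtained from $K_{J\setminus v}$
by attaching $P\times[0,1]$ along $P\times\{0,1\}$, where $P$ is a union
of components of $K_{J\setminus N[v]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The link of $a$ is $\Ind(\{j\in J:a_j=1\})$, a flag complex. By Gromov's
criterion, $K_J$ is nonpositively curved, so its components are aspherical
\cite[II.5.20 and II.4.1]{BH}. Each vertex in the component of $a$ is
uniquely of the form $a+\sum_{i\in J}\varepsilon_ib_i$, and its $j$th
coordinate is $a_j+\sum_iB_{ji}\varepsilon_i$. This gives the rest of (1),
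and also (2).

For (3), choose a linear form $\ell$ on $V$ with $\ell(b_i)=\delta_{iv}$.
The functions $a_v$ and $\ell(a)$ are constant on each component of
$K_{J\setminus N[v]}$. Let $P$ be the locus where $a_v=1$ and $\ell(a)=0$.
The cubes whose type contains $v$ are exactly those joining a cube of $P$
to its translate by $b_v$.
\end{proof}

Part (3) gives, with any coefficients, an exact sequence
\begin{equation}\label{eq:freezing}
 H^{p-1}(P)\longrightarrow H^p(K_J)\longrightarrow H^p(K_{J\setminus v}).
\end{equation}

\subsection{Thin sets}
\begin{proposition}\label{prop:thin}
A set $J$ is thin if and only if all components of $K_J$ are contractible.
If $J\setminus v$ is thin, then $K_J$ is homotopy equivalent to a graph.
\end{proposition}
\begin{proof}
Label each edge by its type. A word labels some edge path exactly when it
satisfies the parity condition in the definition of admissibility. Indeed,
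an edge of type $i$ changes $a_j$ by $B_{ji}$, and the initial value of
$a_j$ can be chosen to allow the first occurrence of $j$.

Suppose no neighbor of $j$ lies between two consecutive occurrences of $j$
in a path. We can then slide one of these edges across squares until it
cancels the other. Hence shortest edge paths in the universal cover of a
component have admissible labels. If $J$ is thin, this cover is finite. It
is contractible, so it has Euler characteristic one and the covering has
degree one.

Conversely, consider the right-angled Coxeter group on $J$ in which
nonadjacent generators commute. The product of the labels along a path
depends only on its homotopy class. Admissible words are reduced in this
group, by Tits's solution of the word problem. If the components are
simply connected, there are finitely many homotopy classes of edge paths,
so $J$ is thin.

The last assertion follows from Lemma~\ref{lem:cubes}(3), since subsets of
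thin sets are thin.
\end{proof}

For every $m\ge6$, let $E_m$ be the tree with three arms of $1$, $2$ and
$m-4$ vertices attached to a central vertex.

\begin{proposition}\label{prop:thin-list}
If the Cartan companion of $B|_J$ is of finite type, then $J$ is thin. For
skew-symmetric $B$, the following are equivalent:
\begin{enumerate}
\item $J$ is thin;
\item $J$ contains no edge of even multiplicity, no cycle, and no induced
$\widetilde D_m$, $\widetilde E_6$ or $\widetilde E_7$;
\item all edges in $J$ have odd multiplicity, and each component is a graph
$A_m$, $D_m$ or $E_m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Define a Coxeter group on $J$ as follows. Put $m_{ij}=2$ if $i$ and $j$ are
distinct and nonadjacent. On an edge, put $m_{ij}=3$, $4$ or $\infty$
according as two, one or none of $B_{ij},B_{ji}$ are odd. Interchanging
consecutive commuting letters preserves admissibility. An admissible word
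has no factor $ii$, no factor $iji$ with $m_{ij}=3$, and no factor $ijij$
with $m_{ij}=4$. By Tits's theorem it is a reduced word of a fully
commutative element. In finite type this Coxeter group is finite, which
proves the first assertion. The groups of type $A_m$, $D_m$ and $E_m$ have
finitely many fully commutative elements for every $m$
\cite[Theorem~4.1]{Ste}. Thus (3) implies (1).

A tree containing no $\widetilde D_m$ has at most one branch point, and
that point has degree three. Excluding $\widetilde E_6$ and
$\widetilde E_7$ leaves the graphs in (3). So (2) implies (3).

It remains to find an infinite admissible word on each graph excluded in
(2). On an even edge take $ijij\cdots$. Otherwise we may assume that the
graph is $\widetilde A_m$ with $m\ge2$, $\widetilde D_m$, $\widetilde E_6$
or $\widetilde E_7$, with odd multiplicities. We use the construction
underlying Green's full heaps \cite{Green}. View a minuscule weight of the
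finite root system as a form on the affine root lattice that vanishes on
the null root. Each of its Weyl translates is nonzero, vanishes on the null
root, and takes values in $\{0,\pm1\}$ on real roots. It therefore takes
the value $1$ on some simple root $\alpha_j$. Record $j$, apply $s_j$, and
repeat. This step changes the value on $\alpha_j$ to $-1$ and raises the
values at the neighbors of $j$ by one. Hence exactly two letters adjacent
to $j$ occur between consecutive occurrences of $j$, and the word is
admissible.
\end{proof}

\subsection{Chordal graphs}
\begin{proposition}\label{prop:chordal}
If $\Gamma$ is chordal and $R$ is a nonzero abelian group, then
$H^p(K;R)\ne0$ exactly for $0\le p\le\nu(B)$.
\end{proposition}
\begin{proof}
We prove this for all $K_J$ by induction on $|J|$, writing
$\nu(J)=\nu(B|_J)$. Proposition~\ref{prop:thin} settles the thin case.
Together with Lemma~\ref{lem:cubes}(2), it also shows that a set is thin if
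its connected components are.

Suppose $J$ is not thin. By chordality, we can order $J$ so that the later
neighbors of each vertex form a clique. Let $v$ be the last vertex of the
shortest initial segment that is not thin, and let $A$ be the component of
$v$ in that segment. Then $A$ is not thin, while $A\setminus v$ is. Let $C$
be the set of vertices of $J\setminus A$ with a neighbor in $A$, and put
$J'=J\setminus(A\cup C)$.

Every $u\in C$ comes after $v$. A shortest path from $v$ to $u$ in
$A\cup\{u\}$ has no interior vertex, since the two path neighbors of the
earliest interior vertex would be adjacent. Thus $C\cup\{v\}$ is a clique.
In a separated family of connected nonthin sets, at most one member meets
this clique, and the others lie in $J'$. Conversely, $A$ can be added to
any such family in $J'$. Hence $\nu(J')=\nu(J)-1$. The set
$J\setminus N[v]$ is the separated union of $J'$ and a thin set, so also
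$\nu(J\setminus N[v])=\nu(J)-1$. Now \eqref{eq:freezing} and induction give
$H^p(K_J;R)=0$ for $p>\nu(J)$.

Let $1\le p\le\nu(J)$. By Proposition~\ref{prop:thin}, some component $L$
of $K_A$ is homotopy equivalent to a graph with a cycle. Let $c$ be a basis
element of $H^1(L;\Z)$. By induction, some component $L'$ of $K_{J'}$
carries a nonzero class $c'\in H^{p-1}(L';R)$. By
Lemma~\ref{lem:cubes}, $K_{A\cup J'}$ has a component isomorphic to
$L\times L'$. The class $c\times c'$, extended by zero, is nonzero on
$K_{A\cup J'}$. It vanishes on $K_{(A\setminus v)\cup J'}$ because
$A\setminus v$ is thin. It therefore lifts to
\[
 H^p(K_{A\cup J'},K_{(A\setminus v)\cup J'};R)=H^p(K_J,K_{J\setminus v};R).
\]
The equality holds because an independent set containing $v$ misses $C$.
The image of the lift in $H^p(K_J;R)$ restricts to $c\times c'$, so it is
nonzero.
\end{proof}

\section{Triviality by inverting the Hopf map}\label{sec:triviality}
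Let $X$ be the cluster variety of an acyclic RFR seed. It is smooth and
affine, and $\Pic(X)=0$ \cite[Proposition~2.1 and Lemma~3.1]{LL}.

\subsection{The cellular complex}
We recall \cite[Theorems~A.4, A.5 and Corollary~A.6]{LL}. For independent
$I$, let $T_I\subseteq\Gm^{[d]\setminus I}$ be the translated split torus
defined by $\prod_ax_a^{\Btil_{ai}}=-1$ for $i\in I$. For every strictly
$\A^1$-invariant $M$, the groups $H^p(X,M)$ are computed by the complex
\begin{equation}\label{eq:cellular}
 C^p(X,M)=\bigoplus_{|I|=p}M_{-p}(T_I),\qquad
 (dc)_J=\sum_{j\in J}\la-1\ra^{\#\{i\in J:i<j\}}\,
 \partial_j(c_{J\setminus j})|_{T_J}.
\end{equation}
Here $\partial_j$ is the residue in $x_j$, normalized by
$\partial_j([x_j]m)=m$ for unramified $m$. This is the Morel--Sawant
complex of the filtration of $X$ by the number of vanishing mutable
coordinates.

In coordinates $z$ on $T_I$, a section of $M_{-p}$ is uniquely a sum
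$\sum_A[z_A]m_A$. Here $[z_A]$ is the ordered product of the symbols
$[z_a]$ for $a\in A$, and $m_A\in M_{-s}(k)$ with $s=p+|A|$. We call $s$
the \emph{weight}. The term $M(k)$ of weight zero splits off. In the
remaining complex $\overline C(X,M)$, the differentials are matrices over
$K^{MW}_*(k)$ that do not depend on $M$.

\begin{lemma}\label{lem:witt}
For the Witt sheaf, $C^\bullet(X,\Wsh)$ is isomorphic to the cellular
cochain complex $C^\bullet(K;\Witt(k))$.
\end{lemma}
\begin{proof}
By \cite[Theorem~D.1]{LL} and its proof, $C^\bullet(X,\Wsh)$ is obtained by
tensoring $\Witt(k)$ with the integer complex having terms and face maps
\[
 R_I=\Z[V]/(z^{e_i}-1,\ z^{b_i}+1:i\in I),\qquad
 R_I\to R_{I\cup j},\quad z^a\mapsto(-1)^{\#\{i\in I:i<j\}}a_jz^a,
\]
where the $e_i$ are the coordinate vectors. The first relations let us use
only the $z^a$ with $a_i=1$ for all $i\in I$. Orient the cube of type $I$
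through such an $a$ by its edges, taken in increasing order and directed
toward $a$. Send $z^a$ to the dual cochain. Replacing $a$ by $a+b_i$
reverses the orientation, as the second relations require. The cube is a
face of a cube of type $I\cup j$ exactly when $I\cup j$ is independent and
$a_j=1$. Its incidence number is then the displayed sign.
\end{proof}

Since $\eta$ is central in $K^{MW}_*(k)$, the maps $M_{-s}(k)\to M_\eta$
assemble into a chain map
\begin{equation}\label{eq:comparison}
 \overline C(X,M)\longrightarrow\overline C(X,\Wsh)\otimes_{\Witt(k)}M_\eta .
\end{equation}
For $q\ge1$ it induces a map $\gamma\colon H^q(X,M)\to H^q(K;M_\eta)$,
natural in $M$.

\begin{proposition}\label{prop:comparison}
Let $p\ge2$. Suppose that $\eta\colon M_{-b}\to M_{-b-1}$ is surjective for
$b\ge2p-2$ and bijective for $b\ge2p$. Then $\gamma$ is an isomorphism in
every degree $q\ge p$.
\end{proposition}
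\begin{proof}
We show that the cone of \eqref{eq:comparison} is acyclic in degrees at
least $p-1$.

We first reduce to the case where the frozen rows contain an identity
block. The map for $X$ is a direct summand of the map for $X\times\Gm^n$,
whose matrix has $n$ additional zero rows. Let $t$ be one of the new frozen
variables and $x_a$ an old initial variable. Substitute $x_at^{\pm1}$ for
$x_a$ and rescale the exchange partners by powers of $t$. This adds row
$a$, or its negative, to the row of $t$; compare \cite[Section~5]{LS1}.
By RFR, such operations turn the zero block into $I_n$. They preserve the
filtration, so they induce isomorphisms of the reduced cellular complexes.
These isomorphisms are matrices over $K^{MW}_*(k)$, and hence commute with
\eqref{eq:comparison}.

Let $t_1,\ldots,t_n$ be the variables of the identity block, and let $w$
denote the other frozen variables. On $T_I$ we can eliminate $t_i$ for
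$i\in I$. The generators are then
\[
 [x_A][t_F][w_G],\qquad A,F\subseteq[n]\setminus I,
\]
of weight $s=|I|+|A|+|F|+|G|$. The face map for $i$ kills such a generator
unless $i\in A$. It then removes $[x_i]$ and substitutes a signed monomial
in $x$ and $w$ for $t_i$. If $i\in F$, this lowers $|F|$. Filter both sides
of \eqref{eq:comparison} by $|F|$. The associated graded complexes split
according to $S=I\cup A$, $F$ and $G$, and in one summand $I$ runs through
$\Delta=\Ind(S\setminus F)$.

Put $\epsilon=-\la-1\ra$ and $\mu(i)=\#\{j\in S:j<i\}$. Symbols commute up
to $\epsilon$, so by \eqref{eq:cellular} the coefficient of the $i$th face
is $(-1)^{\#\{j\in I:j<i\}}\epsilon^{\mu(i)}$. Rescale each generator by
$\epsilon^{\sum_{i\in I}\mu(i)}$. The summand becomes the augmented cochain
complex of $\Delta$, with $I$ in degree $|I|$. On it,
\eqref{eq:comparison} is the change of coefficients
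$\phi_s\colon M_{-s}(k)\to M_\eta$. The degree-$j$ cohomology of its cone
is an extension of subquotients of
\begin{equation}\label{eq:two-groups}
 \widetilde H^{j}(\Delta;\ker\phi_s)\qquad\text{and}\qquad
 \widetilde H^{j-1}(\Delta;\operatorname{coker}\phi_s).
\end{equation}

With any coefficients, $\widetilde H^{j-1}(\Ind(T))=0$ when $|T|<2j$. This
is clear if $T$ is empty. If $T$ has an isolated vertex, $\Ind(T)$ is a
cone. Otherwise it follows by induction from the exact sequence for the
deletion $\Ind(T\setminus v)$ and the link $\Ind(T\setminus N[v])$, because
$|N[v]\cap T|\ge2$.

Let $j\ge p-1$. Since $s\ge|S|$, the first group in \eqref{eq:two-groups}
can be nonzero only if $s\ge2p$, and then $\phi_s$ is injective. The second
can be nonzero only if $s\ge2p-2$, and then $\phi_s$ is surjective. Both
groups therefore vanish. The filtration is finite, so the proposition
follows.
\end{proof}

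\subsection{Vanishing of the obstructions}
Put
\[
 \lambda=\max\{p:H^p(K;\Witt(k))\ne0\}.
\]
By Lemma~\ref{lem:cubes}(1), this number depends only on $B$ and $k$. The
cochain complex is bounded and free over $\Witt(k)$, so it is split exact
above degree $\lambda$. Hence
\begin{equation}\label{eq:all-modules}
 H^p(K;N)=0\qquad\text{for $p>\lambda$ and every $\Witt(k)$-module $N$.}
\end{equation}

\begin{theorem}\label{thm:range}
Let $k$ have characteristic zero, and let $X$ be the cluster variety of an
acyclic RFR seed. Every vector bundle on $X$ of rank greater than
$2\lfloor\lambda/2\rfloor$ is trivial. In particular, all vector bundles
are trivial if $\lambda\le1$.
\end{theorem}
\begin{proof}
Since $\Pic(X)=0$, it suffices to treat oriented bundles of rank $r\ge2$.
These are classified by $[X,BSL_r]_{\A^1}$ \cite{Morel,AHW}. The space
$BSL_r$ is simply connected and $X$ has finite dimension. By the Postnikov
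tower, this set is therefore a point if
\begin{equation}\label{eq:obstructions}
 H^p(X,\pi_pBSL_r)=0\qquad\text{for all }p\ge2.
\end{equation}
Theorem~\ref{thm:periodicity} and Proposition~\ref{prop:comparison}
identify this group with $H^p(K;(\pi_pBSL_r)_\eta)$. It vanishes for
$p>\lambda$ by \eqref{eq:all-modules}.

For $p<r$, the sheaf $\pi_pBSL_r$ is the Quillen $K$-theory sheaf
$\mathbf K^Q_p$. For odd $p=r$, it is an extension of $\mathbf K^Q_r$ by a
quotient of $\KM_{r+1}$
\cite[Theorems~3.2, 3.14 and Corollary~3.11]{AF}. In both cases its high
contractions vanish, so $(\pi_pBSL_r)_\eta=0$. If
$r>2\lfloor\lambda/2\rfloor$, these cases cover all $p\le\lambda$.
\end{proof}

\begin{corollary}\label{cor:one-vertex}
Let $J$ be obtained from $[n]$ by removing at most one vertex. All vector
bundles on $X$ are trivial in either of the following cases:
\begin{enumerate}
\item $k$ has characteristic zero and $J$ is thin;
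\item $B|_J$ has a finite Dynkin diagram with at most one component not of
type $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases $\lambda\le1$, by Propositions~\ref{prop:thin}
and~\ref{prop:thin-list}. Theorem~\ref{thm:range} settles the first case.

In the second, every subset of $J$ satisfies the same hypothesis as $J$.
The corresponding varieties have $\A^1$-cohomological dimension at most one
\cite[Theorem~3.3 and proof of Corollary~3.7]{LL}. The localization
sequence following \cite[Lemma~3.1]{LL} then bounds the cohomological
dimension of $X$ by two. Thus only $p=2$ matters in
\eqref{eq:obstructions}. The sheaf $\pi_2BSL_r$ is $\KMW_2$ or $\KM_2$
\cite{Morel}, and both satisfy the hypothesis of
Proposition~\ref{prop:comparison} for $p=2$. The group vanishes by
\eqref{eq:all-modules}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
A cluster algebra of finite type has an acyclic seed with finite Dynkin
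diagram \cite{FZ}, and mutation preserves RFR. In characteristic zero,
apply Proposition~\ref{prop:thin-list} and
Corollary~\ref{cor:one-vertex}(1). For the second assertion, every
connected Dynkin diagram has a vertex whose removal leaves only components
of type $A$. Hence Corollary~\ref{cor:one-vertex}(2) applies.
\end{proof}

Part (2) of the corollary also covers every irreducible affine type, over
any perfect field of characteristic different from two. In characteristic
zero, part (1) allows one affine component together with arbitrary
components of finite type.

\section{Euler classes and nontrivial bundles}\label{sec:euler}
In this section $k$ has characteristic zero, and $X$ is the cluster variety
of an acyclic RFR seed.

\begin{proposition}\label{prop:euler}
Let $r\ge2$ be even, with $\lambda\le r+1$ and $H^r(K;\Witt(k))\ne0$. Then
$X$ carries a vector bundle of rank $r$ that has no nowhere-vanishing
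section.
\end{proposition}
\begin{proof}
Put $M=\pi_rBSL_r$. The universal Euler class is the first obstruction to
lifting along $BSL_{r-1}\to BSL_r$. On $\pi_r$ it induces the connecting
map $\beta\colon M\to\pi_{r-1}(\A^r\setminus0)=\KMW_r$. Since $r$ is even,
the composite of $\beta$ with
$\KMW_{r+1}=\pi_r(\A^{r+1}\setminus0)\to M$ is multiplication by $\eta$
\cite[Lemma~3.5]{AF}. Thus $M_\eta\to(\KMW_r)_\eta=\Witt(k)$ is a split
surjection. By Theorem~\ref{thm:periodicity},
Proposition~\ref{prop:comparison} and the naturality of $\gamma$, there is
a class $u\in H^r(X,M)$ with $\beta(u)\ne0$.

We lift $u\colon X\to K(M,r)$ to the $(r-1)$-connected cover of $BSL_r$.
The obstructions lie in $H^{p+1}(X,\pi_pBSL_r)$ for $p\ge r+1$. By the same
two results, these groups are $H^{p+1}(K;(\pi_pBSL_r)_\eta)$. They vanish
by \eqref{eq:all-modules}, since $p+1>\lambda$. The lift classifies an
oriented bundle with Euler class $\beta(u)\ne0$.
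\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
By Proposition~\ref{prop:chordal}, we have $\lambda=\nu(B)$ and
$H^p(K;\Witt(k))\ne0$ for $0\le p\le\lambda$. Put
$r=2\lfloor\nu(B)/2\rfloor$. Bundles of rank greater than $r$ are trivial
by Theorem~\ref{thm:range}. If $r\ge2$, Proposition~\ref{prop:euler} gives
a nontrivial bundle of rank $r$.
\end{proof}

For an arbitrary graph, the same argument shows that $\lambda\le1$ is
necessary for the triviality of all bundles, except possibly when
$\lambda\ge3$ is odd and $H^{\lambda-1}(K;\Witt(k))=0$. We do not know
whether this exception occurs. It disappears if freezings are included.
For $J\subseteq[n]$, let $X_J\subseteq X$ be the open set where the mutable
variables outside $J$ are invertible.

\begin{corollary}\label{cor:hereditary}
For any acyclic RFR seed, the following are equivalent:
\begin{enumerate}
\item all vector bundles on all $X_J$ are trivial;
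\item all vector bundles of rank two on all $X_J$ are trivial;
\item $H^2(K_J;\Witt(k))=0$ for all $J$.
\end{enumerate}
\end{corollary}
\begin{proof}
The variety $X_J$ comes from an acyclic RFR seed with cube complex $K_J$.
Suppose that $H^2$ vanishes for all proper subsets of $J$. Induction with
\eqref{eq:freezing} then gives $H^p(K_J;\Witt(k))=0$ for $p\ge3$. Hence (3)
implies (1) by Theorem~\ref{thm:range}. If (3) fails, apply
Proposition~\ref{prop:euler} with $r=2$ to a minimal offending set $J$.
This shows that (2) fails.
\end{proof}

\appendix
\section{Periodicity of unstable homotopy sheaves}\label{app:periodicity}
Here $k$ has characteristic zero. We prove Theorem~\ref{thm:periodicity} by
passing from $\mathbb P^1$-spectra to $S^1$-spectra, and then to spaces.

Put $e(a,b)=\Sigma^a\Gm^{\wedge b}=S^{a+b,b}$ and $T=e(1,1)$. Let
$\sigma\colon\SH^{S^1}(k)\rightleftarrows\SH(k):\omega$ be the
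stabilization adjunction. Both functors preserve colimits. For
$F\in\SH(k)$ and $a,b\in\Z$, let $\pi_a(F)_{-b}$ be the sheaf associated
with $U\mapsto[e(a,b)\wedge U_+,F]$. For $b\ge0$ it is the $b$-fold
contraction of $\pi_a(\omega F)$. An object is \emph{built from} a family
if it lies in the closure of that family under colimits and extensions.

Let $E$ be an $S^1$-spectrum or a simply connected pointed motivic space.
We call $E$ \emph{$c$-periodic} if, for all $a$ and all $b\ge1$, the map
$\eta\colon\pi_a(E)_{-b}\to\pi_a(E)_{-b-1}$ is surjective when $b\ge2a+c$
and bijective when $b\ge2a+c+2$. Our aim is to show that $BSL_r$ is
$(-2)$-periodic.

\begin{lemma}\label{lem:formal}
Let $E'\to E\to E''$ be a fiber sequence of such objects, with $E'$
$c$-periodic. Then $E$ is $c$-periodic if and only if $E''$ is. An
$S^1$-spectrum is $c$-periodic if and only if its suspension is
$(c-2)$-periodic. An $S^1$-spectrum built from $c$-periodic ones is
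$c$-periodic.
\end{lemma}
\begin{proof}
For fixed $b$, the map $\eta$ is a morphism of long exact sequences, and
the four lemmas give the first assertion. The second is a reindexing. The
third follows from these, because homotopy sheaves and contractions
commute with sums.
\end{proof}

\subsection{The stable estimate}
Call the cell $e(a,b)$ \emph{good} if $2\le b\le2a-2$.

\begin{lemma}\label{lem:cells}
The $S^1$-suspension spectrum of $BSL_r$ is built from good cells. So is
the cofiber of the unit $\one\to\MSL$ in $\SH(k)$.
\end{lemma}
\begin{proof}
We first show that the suspension spectrum of $SL_r$ is built from cells
$e(a,b)$ with $2\le b\le2a$. This condition is preserved by smash products,
and $SL_2\simeq e(1,2)$. For $r\ge3$, let $O_j\subseteq SL_r$ be the open
set where the first $j$ entries of the first column do not all vanish. The
first-column map is a torsor under $SL_{r-1}\ltimes\A^{r-1}$. Over
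$(\A^2\setminus0)\times\A^{r-2}$ it acquires a section after pullback to
the affine bundle $SL_2\times\A^{r-2}$. Hence
$O_2\simeq SL_2\times SL_{r-1}$. The stratum $O_j\setminus O_{j-1}$ is a
trivial torsor over $\Gm\times\A^{r-j}$, with trivial normal bundle. Purity
gives
\[
 O_j/O_{j-1}\simeq e(j-1,j-1)\wedge(\Gm\times SL_{r-1})_+
 \qquad(3\le j\le r),
\]
and the claim follows by induction.

The skeletal filtration of the bar construction $BSL_r$ has layers
$\Sigma^jSL_r^{\wedge j}$ for $j\ge1$. These are built from good cells. The
Thom space of the tautological bundle is the realization of
$[j]\mapsto(SL_r^j)_+\wedge T^{\wedge r}$. Its zero-skeleton is
$T^{\wedge r}$, and its other layers are
$T^{\wedge r}\wedge\Sigma^jSL_r^{\wedge j}$. Desuspending by $T^{\wedge r}$
and taking the colimit over $r$ gives the assertion for $\MSL$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $F\in\SH(k)$ be bounded below. If $\pi_a(\MGL\wedge F)_{-b}=0$ whenever
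$b>2a+c$, then $\omega F$ is $c$-periodic.
\end{lemma}
\begin{proof}
Put $G=F/\eta$. By the long exact sequence of $\Gm\wedge F\to F\to G$, it
suffices to prove that $\pi_a(G)_{-b}=0$ for $b>2a+c$. There is a cofiber
sequence
\[
 \MSL/\eta\longrightarrow\MGL\longrightarrow e(2,2)\wedge\MGL
\]
by \cite[Theorem~A]{Zol}. It places $\pi_a(\MSL\wedge G)_{-b}$ between
$\pi_{a-1}(\MGL\wedge F)_{-(b-2)}$ and $\pi_a(\MGL\wedge F)_{-b}$. Both
vanish for $b>2a+c$.

Now argue by induction on $a$, and fix $b>2a+c$. If $e(a',b')$ is good and
$i\le a+1$, then $i-a'<a$ and $b-b'>2(i-a')+c$. Therefore
\[
 \pi_i(e(a',b')\wedge G)_{-b}=\pi_{i-a'}(G)_{-(b-b')}=0\qquad(i\le a+1).
\]
This vanishing is preserved by colimits and extensions. By
Lemma~\ref{lem:cells} it holds with $\MSL/\one$ in place of $e(a',b')$.
Hence $\pi_a(G)_{-b}$ injects into $\pi_a(\MSL\wedge G)_{-b}=0$.
\end{proof}

\subsection{The defect of stabilization}
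Let $\mathcal S(m,q)\subseteq\SH^{S^1}(k)$ and
$\mathcal P(m,q)\subseteq\SH(k)$ consist of the objects built from
$e(m,q)\wedge U_+$, with $U$ smooth. Their objects are $m$-connective, and
both classes shrink as $m$ or $q$ increases. We use two standard facts.
First, $\Omega_{\Gm}$ maps $\mathcal S(m,q+1)$ into $\mathcal S(m,q)$; see
\cite[Theorem~7.4.2]{Levine} and \cite[Section~6.1]{BY}. Second, the
effective cover $f_q$ maps $\mathcal P(0,0)$ into $\mathcal P(0,q)$
\cite[Proposition~4]{Bachmann}. Define
\[
 R(E)=\fib(E\to\omega\sigma E),\qquad \Phi(F)=\cofib(\sigma\omega F\to F).
\]
These functors are exact and preserve colimits. The composite
$\sigma E\to\sigma\omega\sigma E\to\sigma E$ is the identity, so
\begin{equation}\label{eq:triangle}
 \Phi(\sigma E)\simeq\Sigma^2\sigma R(E).
\end{equation}

The next lemma is the $S^1$-stable form of the suspension theorem of
Asok--Bachmann--Hopkins.

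\begin{lemma}\label{lem:ABH}
For $q\ge2$, the functor $R$ maps $\mathcal S(m,q)$ into
$\mathcal S(m+q-1,2q)$, and $\Phi$ maps $\mathcal P(m,q)$ into
$\mathcal P(m+q+1,2q)$.
\end{lemma}
\begin{proof}
A pointed motivic space is weakly $S^{p,q}$-cellular if it is obtained from
the spaces $S^{p,q}\wedge U_+$ by colimits and cofiber extensions. For such
a space $Y$, with $p-q\ge2$ and $q\ge2$, \cite[Theorem~1]{ABH} states that
the fiber of $Y\to\Omega_T\Sigma_TY$ is weakly $S^{p',2q}$-cellular, where
$p'=\min(2p-1,p+2q-1)$.

Apply this to $Y=e(j,q)\wedge U_+$ with $j\ge q$. The fiber $F_j$ is weakly
$e(j+q-1,2q)$-cellular. Put $R_1(E)=\fib(E\to\Omega_{\Gm}\Sigma_{\Gm}E)$.
Spectrification commutes with fibers and with $\Omega_T$, so
\[
 R_1(e(0,q)\wedge U_+)\simeq\colim_j\Sigma^{-j}\Sigma^\infty_{S^1}F_j
 \in\mathcal S(q-1,2q).
\]
Thus $R_1$ maps $\mathcal S(m,q)$ into $\mathcal S(m+q-1,2q)$. Since
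$\omega\sigma E=\colim_i\Omega_{\Gm}^i\Sigma_{\Gm}^iE$, the object $R(E)$
is built from the $\Omega_{\Gm}^iR_1(\Sigma_{\Gm}^iE)$, $i\ge0$. For
$E\in\mathcal S(m,q)$ these lie in $\mathcal S(m+q+i-1,2q+i)$. This proves
the first assertion. The second follows by applying \eqref{eq:triangle} to
generators.
\end{proof}

We now bound the weights of $\Phi$ from above. Call $F\in\SH(k)$
\emph{positive} if $\pi_a(\MGL\wedge F)_{-b}=0$ for $b>a$. An object built
from positive ones is positive, and so is a retract of a positive object.

Let $Y$ be smooth and projective of pure dimension $m$. By duality, the
sections of $\pi_a(\MGL\wedge Y_+)_{-b}$ over a finitely generated field
extension $L/k$ are $\MGL^{2m-a-b,m-b}(Y_L)$. On smooth schemes in
characteristic zero, $\MGL^{i,j}$ vanishes for $i>2j$
\cite[Section~8]{Hoyois}. Hence $Y_+$ is positive. So is $\HZ\wedge Y_+$,
because $\MGL\wedge\HZ$ is a sum of spectra $T^{\wedge i}\wedge\HZ$ and
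motivic cohomology has the same vanishing range. Let $\mathcal D$ be the
class built from the spectra $\HZ\wedge Y_+$, with $Y$ smooth and
projective. It is stable under $T\wedge-$, since $T$ is stably a retract of
$\mathbb P^1_+$.

\begin{lemma}\label{lem:positive}
If $F\in\mathcal D$, then $\Phi(F)$ is positive.
\end{lemma}
\begin{proof}
For a projective scheme $Z$, possibly singular, let $h_Z$ be the presheaf
that it represents on smooth schemes. We first show, by induction on
$\dim Z$, that the suspension spectrum of $(h_Z)_+$ is positive. We may
assume that $Z$ is reduced. Choose a projective resolution $Z'\to Z$ that
is an isomorphism away from the singular locus $C$, and let $C'$ be the
preimage of $C$. The map
\[
 h_{Z'}\amalg_{h_{C'}}h_C\longrightarrow h_Z
\]
is injective on connected smooth schemes. It is locally surjective for the
topology generated by Nisnevich covers and smooth blow-up squares. Indeed,
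a map $U\to Z$ that does not factor through $C$ lifts to $Z'$ after
blow-ups with smooth centers, and the centers are handled by induction on
$\dim U$. Motivic spectra send Nisnevich and smooth blow-up squares to
cartesian squares, so they satisfy descent for this topology
\cite[Section~4]{Vcdh}. The displayed map is therefore a stable
equivalence. Its source is a homotopy pushout, because
$h_{C'}\to h_{Z'}$ is injective. This completes the induction.

It suffices to show that $\sigma\omega(\HZ\wedge Y_+)$ is positive for
smooth projective $Y$. By \cite{ROmod} and the cancellation theorem
\cite{Vcancel}, $\omega(\HZ\wedge Y_+)$ is the motivic localization of the
Eilenberg--Mac Lane spectrum of $\Z_{\mathrm{tr}}(Y)$. On smooth schemes,
this sheaf is the group completion of the cancellative commutative monoid
$A=\coprod_ih_{\Sym^iY}$ \cite[Theorem~6.8]{SV}. Consequently
\[
 \omega(\HZ\wedge Y_+)\simeq\colim_j\Sigma^{-j}\Sigma^\infty_{S^1}B^jA.
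\]
Here $B^jA$ is the reduced tensor product of $A$ with the simplicial sphere
$\Delta^j/\partial\Delta^j$. It is a point in simplicial degrees below $j$,
and a finite power of $A$ in each degree. Its skeletal layers are stably
$m$-fold suspensions of retracts of powers of $A$, with $m\ge j$. Each
power of $A$ is a coproduct of sheaves $h_Z$ with $Z$ projective. Thus
$\sigma$ takes every term of the colimit to a positive spectrum.
\end{proof}

\begin{lemma}\label{lem:slices}
For $F\in\mathcal P(0,0)$ and $q\ge0$, the shifted slice $\Sigma^qs_qF$
lies in $\mathcal D$.
\end{lemma}
\begin{proof}
The functor $s_q$ preserves colimits, and $s_qF=s_qf_qF$ with
$f_qF\in\mathcal P(0,q)$. So we may take $F=e(0,q)\wedge U_+$ with $U$
smooth and affine. Then $\Sigma^qs_qF=T^{\wedge q}\wedge s_0(U_+)$. Let $Y$
be a smooth projective compactification of $U$. The quotient $Y/U$ is
$1$-effective by purity, and $s_0\one=\HZ$ \cite{Vslice}. Hence
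$s_0(U_+)=s_0N_0$, where $N_0=\HZ\wedge Y_+$.

Form $N_{i+1}$ by coning off all $\HZ$-module maps
$\Sigma^jT\wedge\HZ\wedge Z_+\to N_i$, with $Z$ smooth projective and
$j\ge0$. The colimit $N$ lies in $\mathcal D$, and the fiber of $N_0\to N$
is $1$-effective. By compactness, $[\Sigma^jT\wedge Z_+,N]=0$ for $j\ge0$.
For $j<0$ the same holds for every object of $\mathcal D$. Indeed, on a
generator $\HZ\wedge Y'_+$ with $\dim Y'=m$, the group is
$H^{2m-2-j}(Z\times Y',\Z(m-1))=0$. By resolution of singularities, the
spectra $T\wedge Z_+$ generate the $1$-effective category as a localizing
subcategory. Thus $f_1N=0$, and $N=s_0N_0$.
\end{proof}

\begin{proposition}\label{prop:defect}
If $F\in\mathcal P(0,2)$, then $\pi_a(\MGL\wedge\Phi F)_{-b}=0$ for
$b\ge2a$.
\end{proposition}
\begin{proof}
For $q\ge2$, both $f_qF$ and $s_qF$ lie in $\mathcal P(0,q)$. By
Lemma~\ref{lem:ABH}, their images under $\Phi$ are $(q+1)$-connective.
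Since $F=f_2F$, only finitely many slices contribute in a given degree $a$.
It therefore suffices to treat $\Phi(s_qF)$ for $q\ge2$. If
$\pi_a(\MGL\wedge\Phi s_qF)_{-b}\ne0$, connectivity gives $a\ge q+1$.
Lemmas~\ref{lem:positive} and~\ref{lem:slices} give $b\le a+q$. Together
these imply $b\le2a-1$.
\end{proof}

\begin{corollary}\label{cor:spheres}
For $q\ge3$, the $S^1$-spectrum $e(m,q)$ is $(q-2m)$-periodic. In
particular, good cells $e(m,q)$ with $q\ge3$ are $(-2)$-periodic.
\end{corollary}
\begin{proof}
We may assume $m=0$. Put $E_0=e(0,q)$ and $E_{j+1}=R(E_j)$. By
Lemma~\ref{lem:ABH}, $E_j\in\mathcal S(j,2)$. So in any finite range of
degrees, $E_0$ is a finite extension of the spectra $\omega\sigma E_j$. It
suffices to show that these are $q$-periodic.

The sheaf $\pi_a(\MGL\wedge\sigma E_0)_{-b}$ vanishes unless $a\ge0$ and
$b\le a+q$. In particular it vanishes for $b>2a+q$. For $j\ge1$ we have
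$\sigma E_j=\Sigma^{-2}\Phi(\sigma E_{j-1})$ by \eqref{eq:triangle}.
Proposition~\ref{prop:defect} then gives
$\pi_a(\MGL\wedge\sigma E_j)_{-b}=0$ for $b>2a+3$. Since $q\ge3$,
Lemma~\ref{lem:stable} applies with $c=q$ in both cases.
\end{proof}

\subsection{From spectra to spaces}
The corollary omits weight two. We will recover that case from Bott
periodicity, by using the next lemma in both directions.

\begin{lemma}\label{lem:goodwillie}
Let $Y$ be a simply connected pointed motivic space such that
$\Sigma^\infty_{S^1}Y$ is built from good cells. Then $Y$ is
$(-2)$-periodic if and only if $\Sigma^\infty_{S^1}Y$ is.
\end{lemma}
\begin{proof}
Apply the Goodwillie tower of the identity of pointed spaces sectionwise to
$Y$ \cite{Goodwillie,Johnson}. It has $P_1Y=\Omega^\infty\Sigma^\infty Y$
and fiber sequences
\[
 \Omega^\infty D_j\longrightarrow P_jY\longrightarrow P_{j-1}Y,\qquad
 D_j=(\partial_j\wedge Y^{\wedge j})_{h\Sigma_j},
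\]
where $\partial_j$ is a wedge of spheres of dimension $1-j$. These functors
commute with filtered colimits, and hence with stalks. The stalks of $Y$
are simply connected. Therefore the stalks of $P_jY$ are simply connected,
and the stalkwise connectivity of $Y\to P_jY$ tends uniformly to infinity.

Motivic localization preserves connectivity, and it preserves fiber
sequences with simply connected base
\cite[Theorems~2.2.12 and~2.3.3]{AWW}. In particular it commutes with
$\Omega^\infty$ on connected spectra. We thus obtain a tower of motivic
spaces that converges to $Y$ on homotopy sheaves. Its layers are the
infinite loop spaces of the $D_j$, now taken in $\SH^{S^1}(k)$.

The spectrum $D_j$ is built from
$\Sigma^{1-j}(\Sigma^\infty_{S^1}Y)^{\wedge j}$. Hence it is built from
cells $e(a,b)$ with $a=\sum a_i+1-j$ and $b=\sum b_i$, where the $j$ cells
$e(a_i,b_i)$ are good. These satisfy $2j\le b\le2a-2$. For $j\ge2$,
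Corollary~\ref{cor:spheres} shows that $D_j$ is $(-2)$-periodic. By
Lemma~\ref{lem:formal}, so is the fiber of
$Y\to\Omega^\infty_{S^1}\Sigma^\infty_{S^1}Y$. One more application of that
lemma gives the equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodicity}]
We begin with $BSp$, which is simply connected. In positive degrees its
homotopy sheaves are those of $\omega(T^{\wedge2}\wedge\mathrm{KO})$
\cite{PW}. Moreover $\mathrm{KO}/\eta\simeq\mathrm{KGL}$
\cite[Theorem~3.4]{ROslices}, and
$\pi_a(T^{\wedge2}\wedge\mathrm{KGL})_{-b}=\mathbf K^Q_{a-b}$ vanishes for
$b>a$. Hence $\eta$ is surjective on $\pi_a(BSp)_{-b}$ for $b\ge a$, and
bijective for $b\ge a+1$. Only $a\ge2$ occurs, so $BSp$ is
$(-2)$-periodic.

For $m\ge2$, the fiber of $BSp_{2m-2}\to BSp_{2m}$ is the space
$\A^{2m}\setminus0\simeq e(2m-1,2m)$ \cite{AHW}. This is a good cell of
weight at least four, so it is $(-2)$-periodic by
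Corollary~\ref{cor:spheres} and Lemma~\ref{lem:goodwillie}. In any finite
range of degrees, the fiber of $BSp_2\to BSp$ is an iterated fibration of
finitely many of these spaces. Lemma~\ref{lem:formal} now shows that
$BSL_2=BSp_2$ is $(-2)$-periodic. By Lemmas~\ref{lem:cells}
and~\ref{lem:goodwillie}, so is $\Sigma^\infty_{S^1}BSL_2$.

The bar filtration gives a fiber sequence of $S^1$-spectra
\[
 Q\longrightarrow e(2,2)\longrightarrow\Sigma^\infty_{S^1}BSL_2,
\]
where $Q$ is built from the cells $e(2j-1,2j)$ with $j\ge2$. These are good
and have weight at least four. Thus $e(2,2)$ is $(-2)$-periodic, and so are
its suspensions. Together with Corollary~\ref{cor:spheres}, this covers all
good cells. By Lemmas~\ref{lem:formal} and~\ref{lem:cells},
$\Sigma^\infty_{S^1}BSL_r$ is $(-2)$-periodic for every $r$.
Lemma~\ref{lem:goodwillie} gives the same for $BSL_r$.
\end{proof}

\end{document}
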